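\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mes}{mes}
\def\bfa{{\mathbf a}}\def\bfb{{\mathbf b}}\def\bfd{{\mathbf d}}\def\bfx{{\mathbf x}}
\def\calD{{\mathcal D}}
\def\dbZ{{\mathbb Z}}\def\dbQ{{\mathbb Q}}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}
\title[Artin's Conjecture]{The extent to which Artin's Conjecture fails\\ for systems of diagonal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We obtain an asymptotic formula for the number of variables needed to force a non-trivial $p$-adic zero of $r$ diagonal forms whose degrees are distinct, even and divisible by $p-1$. For arbitrary degrees we determine this number up to a power of a logarithm. We also prove Artin's Conjecture for diagonal systems for all but finitely many sets of distinct odd degrees.\end{abstract}
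\maketitle

\section{Introduction}
Let $p$ be a prime, let $\bfd=(d_1,\ldots ,d_r)$, and write $n_p(\bfd)$ for the largest $s$ such that some system
\begin{equation}\label{1.1}
a_{1j}x_1^{d_j}+\ldots +a_{sj}x_s^{d_j}=0\quad (1\le j\le r),
\end{equation}
with coefficients in $\dbQ_p$, has no non-zero solution in $\dbQ_p^s$. For diagonal forms, Artin's Conjecture (AC) is the assertion that $n_p(\bfd)\le d_1^2+\ldots +d_r^2$. This is true when $p$ is large in terms of $\bfd$ (see \cite{AK1965}), when $r=1$ (see \cite{DL1963}), and when $r=2$ and either one form is linear or both degrees are odd (see \cite{BR2019,Kna2012}). The work of Lewis and Montgomery \cite{LM1983} shows that it can be false when $r$ is large. By sharpening their method, Wooley \cite{Woo2015} proved that for every $p$ and every $r\ge 2$ it is false for infinitely many $\bfd$. His degrees have the shape $d_j=\phi(p^h)m_j$, with distinct $m_j$ in an interval $[M,2M)$, and with $h\ge 3$ if $p=2$. For these he shows that
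\begin{equation}\label{1.2}
n_p(\bfd)\ge [\phi(p^h)/(h+1)](p^{rh}-1).
\end{equation}
He leaves open the possibility that AC is true for odd degrees. The purpose of this paper is to find the true size of $n_p(\bfd)$, and to take up the question of odd degrees.

We call a natural number $k$ \emph{critical} if it is even and divisible by $p-1$. In this case we put $h(k)=1+\ord k$ when $p$ is odd, and $h(k)=2+\ord k$ when $p=2$, where $\ord$ is the $p$-adic valuation. Given distinct critical degrees $d_1,\ldots ,d_r$, write $h_j=h(d_j)$ and $P_j=p^{h_j}$, and arrange the degrees so that $d_1/h_1\ge \ldots \ge d_r/h_r$. We then define
$$\Phi_p(\bfd)=\sum_{k=1}^rP_1\cdots P_{k-1}(P_k-1)\frac{d_k}{h_k}.$$
The manner in which ties are broken does not affect this sum.

\begin{theorem}\label{theorem1.1}
Let $p$ be a prime and let $d_1,\ldots ,d_r$ be distinct critical degrees, the largest being $d$. Then
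\begin{equation}\label{1.3}
\Phi_p(\bfd)-r^2P_1\cdots P_r\log_2(4d)\le n_p(\bfd)\le \Phi_p(\bfd).
\end{equation}
Moreover, uniformly in $p$, one has
\begin{equation}\label{1.4}
n_p(\bfd)=\Phi_p(\bfd)\bigl( 1+O_r\bigl( d^{-2^{1-r}}(\log d)^2\bigr) \bigr) .
\end{equation}
\end{theorem}

Consider Wooley's degrees, say with $p$ odd and $p\nmid m_1\cdots m_r$. As $p^h\to \infty$, the true value of $n_p(\bfd)$ exceeds the bound (\ref{1.2}) by a factor asymptotic to $(1+1/h)\min m_j$. The theorem also yields counter-examples in which the degrees are far apart. Thus $n_p(p^2-p,p-1)\sim \frac{3}{2}p^4$, whereas AC would permit only about $p^4$ variables. The underlying construction is effective for small degrees too. It shows that AC fails for the degrees $(2p-2,p-1)$ whenever $p\ge 5$, and in particular that $n_5(8,4)\ge 88>8^2+4^2$.

For an arbitrary tuple $\bfd$, we define $\Phi_p(\bfd)$ by first discarding repetitions and non-critical degrees, the empty sum being $0$.

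\begin{theorem}\label{theorem1.2}
Let $p$ be a prime and let $d_1,\ldots ,d_r$ be any natural numbers, the largest being $d$. Then, uniformly in $p$, one has
$$\Phi_p(\bfd)+d\ll_r n_p(\bfd)\ll_r (\Phi_p(\bfd)+d)(\log 2d)^{8r}.$$
If no critical degree is repeated, then also $n_p(\bfd)\ll_{p,r,\eps}\Phi_p(\bfd)+d^{1+\eps}$ for each $\eps>0$.
\end{theorem}

For suitable positive constants $C_r$ and $c_r$ and large $d$, it follows that AC is false when $\Phi_p(\bfd)>C_rd^2$, and true when $\Phi_p(\bfd)<c_rd^2(\log d)^{-8r}$. For fixed $p$ and $r$, every tuple of distinct degrees for which AC fails satisfies $n_p(\bfd)\asymp \Phi_p(\bfd)+d$. We can also identify the quantity that must replace Artin's bound $rD^2$ for forms of degree at most $D$.

\begin{corollary}\label{corollary1.3}
Fix $r\ge 1$. The maximum of $n_p(d_1,\ldots ,d_r)$, over all primes $p$ and all degrees $d_j\le D$, is asymptotic to $(D/r)^{r+1}$ as $D\to \infty$.
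\end{corollary}

Odd degrees are never critical. Theorem \ref{theorem1.2} therefore shows that, for each $r$, only finitely many $r$-tuples of odd degrees can violate AC. A different method gives a bound which is uniform in $r$.

\begin{theorem}\label{theorem1.4}
Let $\eps>0$. Suppose that $d_1,\ldots ,d_r$ are odd, and that the sum $S$ of the distinct values among them is sufficiently large in terms of $\eps$. Then for every prime $p$ one has
$$n_p(\bfd)\le (1+\eps)S^{1/2}(d_1+\ldots +d_r).$$
In particular, there is an absolute constant $d_0$ such that AC holds, over every $\dbQ_p$, for any number of diagonal forms of distinct odd degrees, provided that one of these degrees exceeds $d_0$.
\end{theorem}

In view of \cite{AK1965}, this leaves undecided only finitely many pairs consisting of a prime and a set of distinct odd degrees. We have not been able to dispose of these. If arbitrarily many linear equations are admitted, then the problem includes Artin's Conjecture for general forms of odd degree, since every form is a linear combination of powers of linear forms. We have also not found the best power of the logarithm in Theorem \ref{theorem1.2}. Some power is needed. Indeed, when $p=2d+1$, the form $\sum_{0\le l<d}\sum_{0\le i<[\log_2p]}p^l2^ix_{il}^d$ has no non-trivial zero (compare \cite{CS1963}).

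Upper bounds for systems of differing degrees have been given by Leep and Schmidt \cite{LS1983} and by Knapp \cite{Kna2007a,Kna2007b}. The upper bound in (\ref{1.3}) combines a contraction argument of the kind used in \cite{Kna2007a} with an estimate for one equation that goes back to Bovey \cite{Bov1974} (see also \cite{GKRV2019}). We claim no novelty for these two ingredients, nor for an upper bound of order $d^{r+1}$. The point of Theorem \ref{theorem1.1} is that contraction, performed in the right order, loses asymptotically nothing. We prove this in \S2 by developing the interpolation method of \cite{LM1983,Woo2015}. Powers of the interpolation nodes themselves serve as coefficients, and different groups of variables enter different numbers of equations. Theorem \ref{theorem1.2} and its corollary are proved in \S3. In \S4 we establish Theorem \ref{theorem1.4} by a positivity argument, which may be viewed as a version at many scales of the box principle argument of Chowla and Shimura \cite{CS1963}.

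We write $[\theta]$ for the integer part of $\theta$, and $\|\theta\|$ for the distance from $\theta$ to the nearest integer. A vector in $\dbZ_p^s$ is \emph{primitive} if one of its coordinates is a unit. For critical $k$, we make frequent use of the facts that $p^{h(k)}\le 4k$, and that the $k$th powers of units form the group $1+p^{h(k)}\dbZ_p$.

\section{The proof of Theorem \ref{theorem1.1}}
We deal first with the upper bound. Say that a tuple of degrees has \emph{type} $(N,\sigma)$ if every diagonal system of these degrees, in more than $N$ variables, has a non-trivial zero with at most $\sigma$ non-zero coordinates.

\begin{lemma}\label{lemma2.1}
If $\bfa$ has type $(N,\sigma)$, then $n_p(\bfa)\le N$, and for every tuple $\bfb$ one has $n_p(\bfa,\bfb)\le N+\sigma n_p(\bfb)$.
\end{lemma}

\begin{proof} The first claim is clear. Given more than $N+\sigma n_p(\bfb)$ variables, we may extract in succession $n_p(\bfb)+1$ non-trivial zeros of the forms of degrees $\bfa$, having disjoint supports. These forms vanish on the span of the zeros so obtained. The other forms restrict to diagonal forms in $n_p(\bfb)+1$ variables on this span, and hence have a common non-trivial zero there.
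\end{proof}

\begin{lemma}\label{lemma2.2}
Let $k$ be critical, and put $h=h(k)$ and $P=p^h$. Then $k$ has type $((P-1)k/h,P)$.
\end{lemma}

\begin{proof} When $p=k=2$, this holds because quadratic forms in five variables are isotropic. In all other cases $h\le k$. Take a diagonal form of degree $k$ in $s>(P-1)k/h$ variables. We may assume that no coefficient is zero. Let $m_l$ be the number of coefficients whose valuation is congruent to $l$ modulo $k$. The partial sums of the sequence $m_l-s/k$ are periodic. Starting just after a point at which they are least, we find $l$ such that $m_l+\ldots +m_{l+j-1}\ge js/k$ for all $j\ge 1$.

Divide the form by $p^l$, and rescale the variables so that all coefficients have valuation in $[0,k)$. List the coefficients as $a_0,a_1,\ldots $ in order of increasing valuation. For $1\le j\le h$, convexity gives
$$js/k>j(P-1)/h\ge p^j-1.$$
Hence $a_0,\ldots ,a_{p^j-1}$ all have valuation less than $j$.

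We claim that for $0\le j\le h$ the subset sums of $a_1,\ldots ,a_{p^j-1}$ cover all classes modulo $p^j$. This is trivial for $j=0$. Granted the claim for $j-1$, the sums already formed occupy at least $p^{j-1}$ classes modulo $p^j$. Adjoining a coefficient $a$ with $\ord a<j$ enlarges this set of classes, unless the set is invariant under translation by $a$. In the latter case it is invariant under translation by $p^{j-1}$, and so contains every class. Since $p^j-p^{j-1}$ coefficients are to be adjoined, the claim follows.

Some subset sum of $a_1,\ldots ,a_{P-1}$ is therefore equal to $-a_0u$, with $u\in 1+P\dbZ_p$. As $u$ is a $k$th power, we obtain a zero of the required kind.
\end{proof}

Applying Lemmata \ref{lemma2.1} and \ref{lemma2.2} to $d_1,\ldots ,d_r$ in turn, we find that $n_p(\bfd)\le \Phi_p(\bfd)$.

We turn to the lower bound. Put $w=p-1$ and $\gamma=1+p$ when $p$ is odd, and $w=2$ and $\gamma=9$ when $p=2$. The powers of $\gamma$ are dense in the group of $w$th powers of units. Also, the integers $t_j=\gamma^{d_j/w}-1$ satisfy
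$$\ord t_j=h_j\quad \text{and}\quad \ord (t_i-t_j)=h(|d_i-d_j|)\quad (i\ne j).$$
For $1\le j\le k\le r$, write
$$\Pi_k=P_1\cdots P_k\quad \text{and}\quad c_{jk}=\sum_{\substack{1\le i\le k\\ i\ne j}}\ord (t_i-t_j).$$

\begin{lemma}\label{lemma2.3}
Let $1\le k\le r$ and $L\ge 1$, and suppose that $Lh_j+c_{jk}\le d_j$ for $1\le j\le k$. If the $p$-adic integers $x_{il}$ satisfy
\begin{equation}\label{2.1}
\sum_{l=0}^{L-1}t_j^l\sum_{i=1}^{\Pi_k-1}x_{il}^{d_j}\equiv 0\pmod{p^{Lh_j+c_{jk}}}\quad (1\le j\le k),
\end{equation}
then all of them are divisible by $p$.
\end{lemma}

\begin{proof} Suppose otherwise, and let $u$ be the least $l$ for which some $x_{il}$ is a unit. Variables divisible by $p$ contribute nothing to (\ref{2.1}). For each unit $x_{il}$, choose an integer $b_{il}\ge 0$ with $x_{il}^w\equiv \gamma^{b_{il}}\pmod{p^d}$, so that $x_{il}^{d_j}\equiv (1+t_j)^{b_{il}}\pmod{p^d}$. Summing over the units only, put
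$$f(T)=\sum_{i,l}T^{l-u}(1+T)^{b_{il}}\in \dbZ[T].$$
Then $f(0)$ counts the units with $l=u$, whence $0<f(0)<\Pi_k$. Meanwhile, it follows from (\ref{2.1}) that
$$\ord f(t_j)\ge (L-u)h_j+c_{jk}\ge h_j+c_{jk}\quad (1\le j\le k).$$
Divide $f$ by $(T-t_1)\cdots (T-t_k)$, and express the remainder by Lagrange's formula. For some integer $m$, we obtain
$$f(0)=mt_1\cdots t_k+\sum_{j=1}^kf(t_j)\prod_{\substack{1\le i\le k\\ i\ne j}}\frac{t_i}{t_i-t_j}.$$
Each term on the right has valuation at least $h_1+\ldots +h_k$. Thus $\Pi_k|f(0)$, which is impossible.
\end{proof}

\begin{lemma}\label{lemma2.4}
Let $L_1,\ldots ,L_r$ be non-negative integers. For $j\le k$, put $e_{jk}=L_kh_j+c_{jk}$ when $L_k>0$, and $e_{jk}=0$ when $L_k=0$. If $e_{jj}+\ldots +e_{jr}\le d_j$ for each $j$, then
$$n_p(\bfd)\ge \sum_{k=1}^rL_k(\Pi_k-1).$$
\end{lemma}

\begin{proof} For each $k$, take a separate group $\bfx_k$ of $L_k(\Pi_k-1)$ variables. For $j\le k$, let $G_{jk}(\bfx_k)$ be the form on the left of (\ref{2.1}) with $L=L_k$. Put $v_{jk}=\sum_{k<m\le r}e_{jm}$, and consider the system
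$$\sum_{k=j}^rp^{v_{jk}}G_{jk}(\bfx_k)=0\quad (1\le j\le r).$$
Suppose that it has a primitive solution, and let $k$ be the largest index for which $\bfx_k$ contains a unit. Let $j\le k$. In the $j$th equation, the terms with index exceeding $k$ are divisible by $p^{d_j}$, and those with index less than $k$ are divisible by $p^{v_{jk}+e_{jk}}$. Since $v_{jk}+e_{jk}\le d_j$, we deduce that $p^{e_{jk}}|G_{jk}(\bfx_k)$ for $1\le j\le k$. This contradicts Lemma \ref{lemma2.3}.
\end{proof}

For example, take $p\ge 5$, $\bfd=(2p-2,p-1)$, $L_1=p-1$ and $L_2=p-2$. Then $n_p(\bfd)\ge (p-1)(p^2-3)>5(p-1)^2$, as asserted in the introduction.

To finish the proof of (\ref{1.3}), put $\ell=\log_2(4d)$ and $E=r(r-1)\ell$, so that $c_{jj}+\ldots +c_{jr}\le E$. Define $V_k=\max\{0,[d_k/h_k-E]\}$ for $k\le r$, and $V_{r+1}=0$. Our ordering of the degrees ensures that the integers $L_k=V_k-V_{k+1}$ are non-negative. If $V_j=0$, then $e_{jk}=0$ for all $k\ge j$. If $V_j>0$, then
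$$e_{jj}+\ldots +e_{jr}\le V_jh_j+E\le d_j.$$
So Lemma \ref{lemma2.4} applies, and with $\Pi_0=1$ we obtain by partial summation
$$n_p(\bfd)\ge \sum_{k=1}^rV_k(\Pi_k-\Pi_{k-1})\ge \Phi_p(\bfd)-(E+1)\Pi_r.$$
Since $E+1\le r^2\ell$, this confirms (\ref{1.3}).

Finally, put $X=8\ell \Phi_p(\bfd)/\Pi_r$. For each $k$ we have $\Phi_p(\bfd)\ge \Pi_kd_k/(2\ell)$, and hence
$$P_k\le 4d_k\le XP_{k+1}\cdots P_r.$$
Downward induction on $k$ gives $4d_k\le X^{2^{r-k}}$, and so $X\ge d^{2^{1-r}}$. The two outer expressions in (\ref{1.3}) differ by $8r^2\ell^2\Phi_p(\bfd)/X$, and (\ref{1.4}) follows. This proves Theorem \ref{theorem1.1}.

\section{The proofs of Theorem \ref{theorem1.2} and Corollary \ref{corollary1.3}}
Equations of non-critical degree have zeros of very small support. The last part of the next proof adapts to prime power moduli an idea of Konyagin \cite{Kon1992}.

\begin{lemma}\label{lemma3.1}
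Suppose that $k$ is not critical, and put $\lambda=\log 2k$.
\begin{enumerate}
\item[(a)] For each natural number $v$, the degree $k$ has type $(pv^2(pk)^{1/v}k,pv)$.
\item[(b)] For an absolute constant $C$, the degree $k$ has type $(Ck\lambda^8,C\lambda^8)$.
\end{enumerate}
\end{lemma}

\begin{proof} We may assume that no coefficient vanishes. Among more than $kM$ coefficients, more than $M$ have the same valuation modulo $k$, and after rescaling these may be taken to be units $a_1,a_2,\ldots $. If $p=2$, then $k$ is odd and every unit is a $k$th power, so that $k$ has type $(k,2)$.

Suppose then that $p$ is odd. Put $Q=p^{1+\ord k}$, so that $Q\le pk$. Choose a prime $q$ dividing $(p-1)/(k,p-1)$, and a root of unity $\zeta\in \dbZ_p$ of order $q$. Both $\zeta$ and the elements of $1+Q\dbZ_p$ are $k$th powers. Thus any congruence
\begin{equation}\label{3.1}
\sum_{i\in I}a_i\zeta^{n_i}\equiv 0\pmod Q,
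\end{equation}
with $I$ non-empty, gives rise to a non-trivial zero supported on $I$.

Suppose that we have $s>qv^2Q^{1/v}$ unit coefficients. Then $\binom{s}{v}\ge (s/v)^v>v!(q-1)^vQ$. Hence more than $v!(q-1)^v$ sets of $v$ indices have the same sum of coefficients modulo $Q$. By the theorem of Erd\H os and Rado \cite{ER1960}, any family of more than $v!(q-1)^v$ sets of size $v$ has $q$ members whose pairwise intersections all coincide. On removing this intersection, we are left with $q$ disjoint non-empty sets having equal sums modulo $Q$. Weighting them by $1,\zeta,\ldots ,\zeta^{q-1}$, we obtain (\ref{3.1}) with $|I|\le qv$. So $k$ has type
\begin{equation}\label{3.2}
(qv^2Q^{1/v}k,qv),
\end{equation}
and (a) follows.

We next prove (b). When $p>k^4$, Weil's bound shows that the smooth plane curve $a_1x_1^k+a_2x_2^k+a_3x_3^k=0$ has at least $p+1-(k-1)(k-2)\sqrt{p}>0$ points modulo $p$. By Hensel's lemma, the degree $k$ then has type $(2k,3)$. Otherwise $Q\le k^5$, and so $L=[\log_2Q]+1$ satisfies $L\ll \lambda$. If $q\le L$, we take $v=L$ in (\ref{3.2}). We may therefore suppose that $q>L$.

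Let $K=C_1L^5$, with $C_1$ a large absolute integer constant. We claim that for each $\alpha\not\equiv 0\pmod Q$ there is an $n$ with $0\le n\le K$ and $\|\alpha\zeta^n/Q\|\ge 1/L$, where $\zeta$ is now read modulo $Q$. If not, there are integers $z_n\equiv \alpha\zeta^n\pmod Q$ with $|z_n|<Q/L$ for $0\le n\le K$. Since $2^L>Q$, the box principle supplies a monic polynomial $f$ of degree less than $L$, with coefficients in $\{0,\pm 1\}$ and $f(0)\ne 0$, such that $f(\zeta)\equiv 0\pmod Q$. The integers $z_0,\ldots ,z_K$ satisfy modulo $Q$ the recurrence with characteristic polynomial $f$. In view of their size, they satisfy it exactly. Extend the sequence by this recurrence, and let $g$ be its minimal polynomial. Then $g$ is a monic divisor of $f$ in $\dbZ[X]$. Also $\alpha g(\zeta)\equiv 0\pmod Q$, whence $p|g(\zeta)$.

If the $m$th cyclotomic polynomial vanishes at $\zeta$ modulo $p$, then $q|m$, so that its degree is at least $q-1\ge L$. Thus $g$ has a root that is neither zero nor a root of unity. By a theorem of Blanksby and Montgomery \cite{BM1971}, such an algebraic integer of degree at most $L$ has a conjugate $\beta$ with $|\beta|\ge 1+c_1L^{-3}$, where $c_1>0$ is absolute. Write
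$$g(X)/(X-\beta)=\sum_i g_iX^i\quad \text{and}\quad y_n=\sum_i g_iz_{n+i}.$$
Then $y_n=\beta^ny_0$, and $y_0\ne 0$ by the minimality of $g$. All roots of $f$ have modulus less than $2$. So for $n\le K-L$, every conjugate of the algebraic integer $y_n\in \dbZ[\beta]$ has modulus at most $3^LQ<6^L$. Taking the norm of $y_0$, we see that $|y_0|\ge 6^{-L^2}$. Hence $|\beta|^{K-L}\le 6^{L^2+L}$, which is false when $C_1$ is large. The claim follows.

Let $T(\alpha)$ be the mean of $e^{2\pi i\alpha\zeta^n/Q}$ over $0\le n\le K+1$. When $\alpha\not\equiv 0\pmod Q$, we apply the claim to $\alpha(\zeta-1)$, noting that $\zeta-1$ is a unit. Two consecutive terms of this mean then make an angle of at least $2\pi/L$, and so $1-|T(\alpha)|\gg K^{-1}L^{-2}\gg L^{-7}$. If $s$ is a suitably large constant multiple of $L^8$, it follows that
$$\Bigl| \sum_{\alpha=1}^{Q-1}T(\alpha a_1)\cdots T(\alpha a_s)\Bigr| <1.$$
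By orthogonality, the congruence (\ref{3.1}) is then soluble with $I=\{1,\ldots ,s\}$. This proves (b).
\end{proof}

Repeated critical degrees are handled by a standard argument (compare \cite{BG1999,Kna2001}).

\begin{lemma}\label{lemma3.2}
Let $k$ be critical and put $P=p^{h(k)}$. Then the $m$-tuple $(k,\ldots ,k)$ has type $(m^2kP,m^2P)$.
\end{lemma}

\begin{proof} The primitive vectors with at most $m^2P$ non-zero coordinates form a compact set. We may therefore suppose that no $m\times m$ minor of the coefficient matrix vanishes. We use the following consequence of \cite[Lemma 11]{DL1969} and \cite[Lemma 1]{LPW1988}. After rescaling the $s$ variables and taking invertible linear combinations of the forms, the coefficient matrix is integral and contains $[s/(mk)]$ disjoint $m\times m$ blocks that are invertible modulo $p$.

When $s>m^2kP$ there are at least $mP$ such blocks, and we add together the columns of each. By Olson's theorem \cite{Ols1969}, any $m(P-1)+1$ elements of $(\dbZ/P\dbZ)^m$ have a non-empty subsequence with sum zero. Hence the system has a solution modulo $P$ in which the variables of between $1$ and $mP$ blocks are equal to $1$, and the rest are $0$. Since these blocks are invertible, we obtain an exact solution by adjusting, within $1+P\dbZ_p$, the values $x_i^k$ in one of them.
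\end{proof}

We can now prove Theorem \ref{theorem1.2}. Adjoining a degree $k$ to a tuple cannot decrease $n_p$, since one may adjoin the equation $y^k=0$ in a new variable. The form $\sum_{0\le i<d}p^ix_i^d$ therefore shows that $n_p(\bfd)\ge d$. If the largest critical degree is large in terms of $r$, then $n_p(\bfd)\ge \frac{1}{2}\Phi_p(\bfd)$ by (\ref{1.4}), and otherwise $\Phi_p(\bfd)\ll_r1$. This gives the lower bound.

For the upper bounds, let $\bfb$ be the tuple of critical degrees in $\bfd$, with their multiplicities, and let $u$ be the number of remaining degrees. We take $n_p(\bfb)=0$ if $u=r$. Lemmata \ref{lemma2.1} and \ref{lemma3.1}(b) give
$$n_p(\bfd)\ll_r(d+n_p(\bfb))(\log 2d)^{8u}.$$
Next apply Lemmata \ref{lemma2.1} and \ref{lemma3.2} to the distinct critical degrees, relabelled as in the definition of $\Phi_p(\bfd)$. We find that
$$n_p(\bfb)\ll_r\sum_kP_1\cdots P_kd_k\ll \Phi_p(\bfd)\log 2d,$$
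and the first upper bound follows. If no critical degree is repeated, then $n_p(\bfb)\le \Phi_p(\bfd)$. On using Lemma \ref{lemma3.1}(a) with $v=[1/\eps]+1$ in place of Lemma \ref{lemma3.1}(b), we obtain the second upper bound. This proves Theorem \ref{theorem1.2}.

To deduce Corollary \ref{corollary1.3}, let $p$ be the largest prime with $r(p-1)\le D$, so that $p\sim D/r$. For the degrees $r(p-1),\ldots ,2(p-1),p-1$ one has $\Phi_p(\bfd)\sim p^{r+1}$. By (\ref{1.4}), the maximum in question is thus at least $(1+o(1))(D/r)^{r+1}$.

Now let $p$ and $\bfd$ attain the maximum, with $D$ large. Were there fewer than $r$ distinct critical degrees, we would have $\Phi_p(\bfd)\ll_rD^r$, and Theorem \ref{theorem1.2} would contradict the bound just obtained. So Theorem \ref{theorem1.1} applies, and yields
$$D^{r+1}\ll_rn_p(\bfd)\le P_1\cdots P_r\min_j(d_j/h_j)+O_r(D^r).$$
Since $P_j\le 4D$, this forces $P_j\asymp_rD$ and $h_j\ll_r1$ for every $j$. Hence $p\to \infty$ with $D$, and the $h_j$ eventually share a common value $h$. The degrees are then distinct multiples of $\phi(p^h)$. If the least is $m\phi(p^h)$, then $(m+r-1)\phi(p^h)\le D$, and so
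$$n_p(\bfd)\le (1+o(1))m\Bigl( \frac{D}{m+r-1}\Bigr)^{r+1}+O_r(D^r).$$
Bernoulli's inequality gives $(m+r-1)^{r+1}\ge mr^{r+1}$, and the corollary follows.

\section{The proof of Theorem \ref{theorem1.4}}
Let $\calD$ be the set of distinct degrees, and put $R=S^{1/2}$, which we suppose to be large. Since the degrees are odd, the set $\calD$ has at most $R$ elements, and none exceeds $R^2$. Throughout this section, $f$ denotes a polynomial of the shape $\sum_{k\in \calD}b_kx^k$ with $b_k\in \dbQ_p$. We write $|\cdot|_p$ for the absolute value on an algebraic closure of $\dbQ_p$, and $\mes$ for Haar measure with $\mes \dbZ_p=1$. Fix an additive character $\psi$ of $\dbQ_p$ with kernel $\dbZ_p$, and let $I(f)$ be the mean of $\psi(f(x))$ over $x\in \dbZ_p^\times$. This number is real, because $f$ is odd.

\begin{lemma}\label{lemma4.1}
Let $f\ne 0$, and put $g(x)=xf'(x)$. Let $p^A$ be the largest $p$-adic absolute value of a coefficient of $g$, and let $\nu$ be the number of zeros $\theta$ of $g$ with $|\theta|_p=1$, counted with multiplicity. Then
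\begin{enumerate}
\item[(a)] $|I(f)|\le 2\nu p^{-(A-3)/(\nu+1)}$ when $A>3$;
\item[(b)] $|I(f)|\ll R(\log R)p^{-(A-3)/R}$, with an absolute implicit constant;
\item[(c)] $|I(f)|\le 2R^2p^{-1/2}$ when $p>R^2$ and $A\ge 1$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $\theta$ run over the $\nu$ zeros in question. For $z\in \dbZ_p^\times$, let $\delta(z)$ be the least of $1$ and the numbers $|z-\theta|_p$. By factorising $g$, we see that
\begin{equation}\label{4.1}
|f'(z)|_p=|g(z)|_p=p^A\prod_\theta |z-\theta|_p.
\end{equation}
Suppose that $\delta=\delta(z)>0$. No zero of $f'$ lies at distance less than $\delta$ from $z$, and so $f'(z+u)=f'(z)(1+\sum_{i\ge 1}\alpha_iu^i)$ with $|\alpha_i|_p\le \delta^{-i}$. Let $\eta$ be the largest power of $p$ not exceeding $\delta p^{-2}$. Since $|\alpha_i/(i+1)|_p\eta^i\le (i+1)p^{-2i}<1$, the map
$$u\mapsto (f(z+u)-f(z))/f'(z)$$
is an isometry of the ball $|u|_p\le \eta$ in $\dbQ_p$ onto itself, and hence preserves measure. The integral of $\psi(f(z+u))$ over this ball therefore vanishes when $|f'(z)|_p\eta>1$. Both $\delta(z+u)$ and $|f'(z+u)|_p$ are constant on the ball, and $\eta>\delta p^{-3}$. Consequently
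$$|I(f)|\le 2\mes E,\quad \text{where}\quad E=\{z\in \dbZ_p^\times:|g(z)|_p\delta(z)\le p^3\}.$$
If $z\in E$, then (\ref{4.1}) gives $\delta(z)\le p^{-(A-3)/(\nu+1)}$. The points of $\dbZ_p$ within distance $y$ of a given $\theta$ form a set of measure at most $y$, and (a) follows.

For (b), put $Y=e^4p^{-(A-3)/R}$. We may suppose that $Y<1$. Given $z\in \dbZ_p^\times$, write
$$g(z(1+u))=\sum_{k\in \calD}\beta_k(1+u)^k=\sum_{i\ge 0}\gamma_iu^i.$$
The multiplicativity of the Gauss norm shows that
$$G(z):=p^A\prod_\theta \max\{Y,|z-\theta|_p\}=\max_i|\gamma_i|_pY^i.$$
Choose $k_0$ with $|\beta_{k_0}|_p=p^A$, and put $\Delta(X)=\prod_{k\in \calD\setminus \{k_0\}}(X-k)$. This polynomial is an integral linear combination of the $\binom{X}{i}$ with $i\le R-1$. Since $\gamma_i=\sum_k\beta_k\binom{k}{i}$, the number $\beta_{k_0}\Delta(k_0)$ is the same combination of the $\gamma_i$. Thus $G(z)\ge p^A|\Delta(k_0)|_pY^{R-1}$.

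If $m$ other elements of $\calD$ are congruent to $k_0$ modulo $p^l$, then $R^2\ge p^lm(m+1)/2$. Hence
$$\ord \Delta(k_0)\le \sum_{l\ge 1}R\sqrt{2/p^l}=\frac{\sqrt{2}R}{\sqrt{p}-1}\le \frac{3R}{\log p}.$$
It follows that
\begin{equation}\label{4.2}
YG(z)\ge p^Ae^{-3R}Y^R=p^3e^R.
\end{equation}
Partition $\dbZ_p^\times$ into classes $B$ under the relation $|z-z'|_p\le Y$. Let $\nu_B$ count the zeros $\theta$ within distance $Y$ of $B$, so that $\sum_B\nu_B\le R^2$. For $z\in B$, we infer from (\ref{4.1}) and (\ref{4.2}) that
$$|g(z)|_p\delta(z)\ge p^3e^R\min\{1,\delta(z)/Y\}^{\nu_B+1}.$$
Each $z\in E\cap B$ therefore has $\delta(z)\le Ye^{-R/(\nu_B+1)}$, and so
$$\mes (E\cap B)\le Y\min\{1,\nu_Be^{-R/(\nu_B+1)}\}.$$
The classes with $\nu_B+1\le R/(2\log R)$ contribute at most $Y$ in total, and there are $O(R\log R)$ other classes. This proves (b).

Finally, when $p>R^2$, the polynomial $p^Af$ is integral, and its reduction modulo $p$ is non-constant of degree at most $R^2$. If $A=1$, then Weil's estimate \cite{Wei1948} gives $(p-1)|I(f)|\le (R^2-1)\sqrt{p}+1$. If $A\ge 2$, then by Hensel's lemma $\psi(f)$ has integral zero on each class modulo $p$ on which $p^Af'$ is a unit, whence $(p-1)|I(f)|\le R^2$. In both cases (c) follows.
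\end{proof}

Fix $\eps$ with $0<\eps<1/4$, and put $c=(1-2\eps)/R$. Let $\mu$ be the probability measure on $\dbZ_p$ that spreads mass $(1-p^{-c})p^{-ct}$ uniformly over $p^t\dbZ_p^\times$, for each $t\ge 0$. Thus $\mu(p^t\dbZ_p)=p^{-ct}$.

\begin{lemma}\label{lemma4.2}
If $R$ is sufficiently large in terms of $\eps$, then for every prime $p$ and every $f$ one has $\int \psi(f(x))\,d\mu(x)\ge 0$.
\end{lemma}

\begin{proof} Implicit constants in this proof depend at most on $\eps$. We may suppose that $f\notin \dbZ_p[x]$. Let $t_0$ be least with $f(p^{t_0}x)\in \dbZ_p[x]$, and put $f_m(x)=f(p^{t_0-m}x)$ and $I_m=I(f_m)$. The integral is a positive multiple of $\sum_{m\le t_0}p^{cm}I_m$. Here $I_m=1$ for $m\le 0$, and these terms contribute $(1-p^{-c})^{-1}$. It therefore suffices to show that
\begin{equation}\label{4.3}
\sum_{m\ge 1}p^{cm}|I_m|\le \max\{1,1/(c\log p)\}.
\end{equation}

Let $A_m$ and $\nu_m$ be the integers associated with $f_m$ in Lemma \ref{lemma4.1}. Since $f_1$ is not integral, for $m\ge 1$ the polynomial $f_m$ has a coefficient of absolute value at least $p^m$. Thus $p^{A_m}\ge p^mR^{-2}$, and indeed $A_m\ge m$ when $p>R^2$. Further, the polynomial $xf_m'(x)$ has at least $\nu_m+1$ zeros of absolute value at most $1$. By its Newton polygon, it has a coefficient of absolute value $p^{A_m}$ in some degree at least $\nu_m+1$. Hence
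\begin{equation}\label{4.4}
A_{m+1}\ge A_m+\nu_m+1.
\end{equation}
Write $\Lambda=\log R$. We have $p^{cm}\ll p^{cA_m}$ for $m\ge 1$. On applying Lemma \ref{lemma4.1}(b) to $|I_m|^{1-\eps}$, we obtain
\begin{equation}\label{4.5}
p^{cm}|I_m|\ll |I_m|^\eps (R\Lambda)^{1-\eps}p^{3/R}p^{-\eps A_m/R}.
\end{equation}

Suppose first that $p>R^{20/\eps}$. By (\ref{4.5}) and Lemma \ref{lemma4.1}(c), the sum in (\ref{4.3}) is
$$\ll R^2p^{3/R-\eps/2}\sum_{m\ge 1}p^{-\eps m/R}\ll R^3p^{-\eps/4}\le R^{-2},$$
which is satisfactory.

Suppose next that $p\le R^{20/\eps}$, so that $p^{3/R}\ll 1$. By (\ref{4.4}), the integers $A_m$ increase strictly. We divide the indices $m\ge 1$ into three classes. Those with $A_m>R\Lambda^2$ contribute $O(R^22^{-\eps \Lambda^2})=O(1)$, by (\ref{4.5}). There are at most $R\Lambda^2$ indices with $(\nu_m+1)\Lambda^3\le A_m\le R\Lambda^2$. For each of them, Lemma \ref{lemma4.1}(a) gives
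$$p^{cm}|I_m|\ll R^2p^{\Lambda^2-\Lambda^3+3},$$
so that together they also contribute $O(1)$.

Among the remaining indices, $O(\Lambda)$ have $A_m\le 0$. The others satisfy $1\le A_m\le R\Lambda^2$ and, by (\ref{4.4}), also $A_{m+1}\ge (1+\Lambda^{-3})A_m$. The third class thus has $O(\Lambda^4)$ members, and by (\ref{4.5}) it contributes $O(R^{1-\eps}\Lambda^5)$. But $1/(c\log p)\ge \eps R/(20\Lambda)$, and so (\ref{4.3}) holds once $R$ is large.
\end{proof}

It remains to deduce Theorem \ref{theorem1.4}. Write $F_1,\ldots ,F_r$ for the forms in (\ref{1.1}), which we may take to have coefficients in $\dbZ_p$. Put $H=d_1+\ldots +d_r$, and suppose that $cs>H$. Choose $x_1,\ldots ,x_s$ independently according to $\mu$. By orthogonality, the probability that
\begin{equation}\label{4.6}
F_j(\bfx)\equiv 0\pmod{p^{Nd_j}}\quad (1\le j\le r)
\end{equation}
is equal to
$$p^{-NH}\sum_{\alpha_1,\ldots ,\alpha_r}\prod_{i=1}^s\int \psi\Bigl( \sum_{j=1}^r\alpha_ja_{ij}x^{d_j}\Bigr) \,d\mu(x),$$
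where $\alpha_j$ runs over $p^{-Nd_j}\dbZ_p/\dbZ_p$. Every summand is non-negative by Lemma \ref{lemma4.2}, and the one with all $\alpha_j=0$ is equal to $1$. The probability is therefore at least $p^{-NH}$.

Fix a natural number $K$. When $N$ is large, one has $p^{-NH}>p^{-cs(N-K)}$, and the latter is the probability that $p^{N-K}$ divides every $x_i$. So (\ref{4.6}) has a solution in which the least valuation $t$ of a coordinate is smaller than $N-K$. The vector $p^{-t}\bfx$ is then a primitive zero of $F_1,\ldots ,F_r$ modulo $p^K$. Since $K$ is arbitrary, compactness yields a primitive zero in $\dbZ_p^s$. Hence
$$n_p(\bfd)\le H/c=RH/(1-2\eps),$$
which gives the first assertion of the theorem after a change of $\eps$.

When the degrees are distinct, one has $H=R^2$, and on taking $\eps=1/10$ we obtain $n_p(\bfd)\le \frac{5}{4}R^3$ for large $R$. On the other hand,
$$\sum_{j=1}^rd_j^2=2R^3-\sum_{j=1}^rd_j(2R-d_j)\ge 2R^3-\sum_{\substack{1\le k<2R\\ k\text{ odd}}}k(2R-k)=\tfrac{4}{3}R^3+O(R^2).$$
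Thus AC holds once $R$ exceeds an absolute constant. As $R^2\ge \max d_j$, the proof of Theorem \ref{theorem1.4} is complete.

\begin{thebibliography}{99}

\bibitem{AK1965} J. Ax and S. Kochen, \emph{Diophantine problems over local fields, I}, Amer. J. Math. \textbf{87} (1965), 605--630.

\bibitem{BM1971} P. E. Blanksby and H. L. Montgomery, \emph{Algebraic integers near the unit circle}, Acta Arith. \textbf{18} (1971), 355--369.

\bibitem{Bov1974} J. D. Bovey, \emph{$\Gamma^*(8)$}, Acta Arith. \textbf{25} (1974), 145--150.

\bibitem{BG1999} J. Br\"udern and H. Godinho, \emph{On Artin's conjecture, I: systems of diagonal forms}, Bull. London Math. Soc. \textbf{31} (1999), 305--313.

\bibitem{BR2019} J. Br\"udern and O. Robert, \emph{On Artin's conjecture: linear slices of diagonal hypersurfaces}, Trans. Amer. Math. Soc. \textbf{372} (2019), 1867--1911.

\bibitem{CS1963} S. Chowla and G. Shimura, \emph{On the representation of zero by a linear combination of $k$-th powers}, Norske Vid. Selsk. Forh. (Trondheim) \textbf{36} (1963), 169--176.

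\bibitem{DL1963} H. Davenport and D. J. Lewis, \emph{Homogeneous additive equations}, Proc. Roy. Soc. Ser. A \textbf{274} (1963), 443--460.

\bibitem{DL1969} H. Davenport and D. J. Lewis, \emph{Simultaneous equations of additive type}, Philos. Trans. Roy. Soc. London Ser. A \textbf{264} (1969), 557--595.

\bibitem{ER1960} P. Erd\H os and R. Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.

\bibitem{GKRV2019} H. Godinho, M. P. Knapp, P. H. A. Rodrigues and D. Veras, \emph{On the values of $\Gamma^*(k,p)$ and $\Gamma^*(k)$}, Acta Arith. \textbf{191} (2019), 67--80.

\bibitem{Kna2001} M. P. Knapp, \emph{Systems of diagonal equations over $\mathfrak p$-adic fields}, J. London Math. Soc. (2) \textbf{63} (2001), 257--267.

\bibitem{Kna2007a} M. P. Knapp, \emph{Diagonal equations of different degrees over $p$-adic fields}, Acta Arith. \textbf{126} (2007), 139--154.

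\bibitem{Kna2007b} M. P. Knapp, \emph{On systems of diagonal forms}, J. Aust. Math. Soc. \textbf{82} (2007), 221--236.

\bibitem{Kna2012} M. P. Knapp, \emph{Pairs of additive forms of odd degrees}, Michigan Math. J. \textbf{61} (2012), 493--505.

\bibitem{Kon1992} S. V. Konyagin, \emph{Estimates for Gaussian sums and Waring's problem modulo a prime}, Trudy Mat. Inst. Steklov. \textbf{198} (1992), 111--124.

\bibitem{LS1983} D. B. Leep and W. M. Schmidt, \emph{Systems of homogeneous equations}, Invent. Math. \textbf{71} (1983), 539--549.

\bibitem{LM1983} D. J. Lewis and H. L. Montgomery, \emph{On zeros of $p$-adic forms}, Michigan Math. J. \textbf{30} (1983), 83--87.

\bibitem{LPW1988} L. Low, J. Pitman and A. Wolff, \emph{Simultaneous diagonal congruences}, J. Number Theory \textbf{29} (1988), 31--59.

\bibitem{Ols1969} J. E. Olson, \emph{A combinatorial problem on finite abelian groups, I}, J. Number Theory \textbf{1} (1969), 8--10.

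\bibitem{Wei1948} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\bibitem{Woo2015} T. D. Wooley, \emph{Artin's Conjecture and systems of diagonal equations}, Forum Math. \textbf{27} (2015), 2259--2265; arXiv:1307.1396.

\end{thebibliography}
\end{document}
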